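\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{para}[theorem]{{\!}}
\numberwithin{equation}{theorem}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\In}{In}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Sl}{Sl}
\newcommand{\calo}{{\mathcal O}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\R}{{\mathcal R}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\id}[1]{\langle #1\rangle}

\title[Slopes of sections and the strong monomial case]
{Slopes of sections and the strong monomial case in positive characteristic}
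\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In characteristic zero, the points of highest multiplicity of a hypersurface
are removed by passing to a monomial case and then blowing up combinatorial
centers. Benito and Villamayor found a counterpart of the second step in
positive characteristic. They attach a rational number to each singular point
and a monomial to each sequence of monoidal transformations, and they show that
combinatorial centers suffice when the number equals the order of the monomial.
This is the \emph{strong monomial case}.

We give a short proof of this result and of the two theorems on which it rests.
After Weierstrass preparation, the main tools are Taylor's formula, unique
factorization, and a count of the roots of a polynomial in one variable. The
proof is the same in every characteristic. It gives the conclusion point by
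point, with no hypothesis on the $\tau$-invariant or on the elimination algebra.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction.}

\begin{para}
Let $X$ be a hypersurface of highest multiplicity $n$ in a smooth
$d$-dimensional scheme $V$ over a perfect field $k$. One wants to remove the
$n$-fold points of $X$ by blowing up smooth centers made of such points. In
characteristic zero the problem is moved to a hypersurface of maximal contact.
There it is first reduced to the case of a monomial in the exceptional
hypersurfaces, and then solved by a rule that involves only the exponents.

In positive characteristic, Bravo and Villamayor \cite{BrV} carry out the first
step with a transversal projection $\beta:V\to B$, $\dim B=d-1$, in place of
maximal contact. The monomial case that they reach is too weak for the second
step. In \cite{BV}, Benito and Villamayor give a numerical condition under which
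the second step does work. The purpose of this paper is to simplify their proof.
\end{para}

\begin{para}\label{results}
The results of \cite{BV} concern a simple differential Rees algebra $\G$ on $V$
(see \ref{rees}). The basic example is the differential algebra generated by
$I(X)W^n$, whose singular locus is the set of $n$-fold points of $X$. Fix a
sequence of permissible transformations
\begin{equation}\label{seq}
(V,\G)=(V_0,\G_0)\longleftarrow(V_1,\G_1)\longleftarrow\cdots
\longleftarrow(V_r,\G_r).
\end{equation}
The projection $\beta$ lifts to projections $\beta_i$, defined near
$\Sing(\G_i)$. With the numbering of the arXiv version, the following is proved
in \cite{BV}.

\smallskip
\noindent{\sf (A)} \emph{Main Theorem 1} (7.2 and A.7). The largest slope of a
$p$-presentation at $x\in\Sing(\G_r)$ does not depend on $\beta$. It is the
slope of every well-adapted $p$-presentation, and it is determined by the weak
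equivalence class of $\G_r$. This defines the inductive function
$v\text{-}ord^{(d-1)}(\G_r)$.

\smallskip
\noindent{\sf (B)} \emph{Main Theorem 2} (7.5). The values of this function at
the generic points of the centers define a monomial $\M_r$, the tight monomial,
and $\M_r$ has monomial contact with $\G_r$.

\smallskip
\noindent{\sf (C)} \emph{Resolution in the strong monomial case} (8.13). Suppose
that the elimination algebra of $\G_r$ is monomial, and that
$v\text{-}ord^{(d-1)}(\G_r)=\ord(\M_r)$ at all closed points of $\Sing(\G_r)$.
Then every combinatorial resolution of $\M_r$ lifts to $\G_r$, and it leaves no
singular point over the closed points where Hironaka's invariant $\tau$ is $1$.
\end{para}

\begin{para}{\bf Objectives}.
We prove (C), and also (A) and (B), without using any lemma of \cite{BV}. They
appear below as Theorems \ref{thmC}, \ref{MT1} and \ref{MT2}.

Our form of (C) has fewer hypotheses. A combinatorial resolution of $\M_r$
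always lifts, and it leaves no singular point over any closed point at which
$v\text{-}ord^{(d-1)}(\G_r)=\ord(\M_r)$. Nothing is assumed about $\tau$, about
the elimination algebra, or about the other points.
\end{para}

\begin{para}{\bf Differences with the earlier proofs}.
In \cite{BV} the inductive function is computed from the elimination algebra and
from the last coefficient of a polynomial of degree $p^e$. The computation is
valid when a certain initial form is not a $p^e$-th power, and much of the work
goes into checking this again after each blow-up. We never make this check.
Along a sequence of blow-ups we carry only \emph{lower} bounds for orders of
coefficients, and these transform in an evident way.

For (C), the route in \cite{BV} is to characterize the strong monomial case,
extend the equality to non-closed points, and prove in five cases that it
survives a blow-up (8.5--8.12). Here all of this is replaced by one argument at
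the end of the sequence. If a singular point remains over $x$, we restrict a
monic equation of degree $n$ to a curve through it that is contracted to $x$. We
get a polynomial of degree at most $n/s$ with a root of multiplicity at least
$n$, where $s$ is the common denominator of the exponents of $\M_r$ at $x$. So
$s=1$, and the root gives a section at $x$ whose slope is too large.

For (A), we identify the function with the largest order of the restriction of
$\G_r$ to a regular hypersurface, a number in whose definition $\beta$ does not
occur. Independence of $\beta$ then needs no blow-ups. For (B), we keep the
induction of \cite{BV} and its idea of extracting a root in a graded ring
(5.8, 5.9). The norm computation (4.6), the transformation of well-adapted
presentations (6.6) and the distinction of cases according to the tangent cone
are no longer needed.
\end{para}

\begin{para}{\bf Organization}.

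\smallskip
\noindent{\sf Part I} sets up the local form of the algebra (Section
\ref{secW}), compares the slopes of two sections (Section \ref{secS}), and
studies sections adapted to a monomial (Section \ref{secM}). It ends with the
statements of the two Main Theorems.

\smallskip
\noindent{\sf Part II} deduces (C) from them.

\smallskip
\noindent{\sf Part III} proves the two Main Theorems, using only Part I.
\end{para}

\begin{para}{\bf Final comments}.
The proof of (C) closest to \cite{BV} is that of Kawanoue and Matsuki
\cite[\S4]{KM}, for idealistic filtrations in the monomial case with $\tau=1$.
It also goes through a polynomial of degree $p^e$ and the cleaning of its last
coefficient. In \cite{BV2}, (C) is extended to the elimination of several
variables and is stated as a full resolution, still for a monomial elimination
algebra; we do not treat that extension. For the terminal cases of surfaces see
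\cite{Per}, and for a toric approach to lowering the multiplicity see \cite{Ur}.

Several ideas used here are classical. The degree count in Part II is the one by
which Zariski lowers the multiplicity along a valuation with a Perron transform
\cite{Zar}; Cutkosky and Mourtada use it in positive characteristic
\cite[\S6]{CM}. Our observation is that it applies at once to a whole
combinatorial resolution. Maximizing an order over regular hypersurfaces is the
idea of weak maximal contact \cite{EH}. Improving a section by translations is
Hironaka's preparation of the characteristic polyhedron \cite{Hir,CP}, and the
test sequence in the proof of Theorem \ref{MT1}(3) is Hironaka's trick, as in
\cite[A.7]{BV}. The invariance of the corresponding number for characteristic
polyhedra is proved in \cite{CJS}. For varieties, the inductive function is
identified with the Samuel slope of the local ring in \cite{BBE}.
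\end{para}

\part{The inductive function and monomial contact.}

\section{Rees algebras, projections and Weierstrass families.}\label{secW}

\begin{para}
This section recalls the setting of \cite{BV}, and reduces it to that of
polynomials in one variable over $B$. The material is standard
(see \cite{Vil,BrV}).
\end{para}

\begin{para}\label{rees}{\bf Rees algebras}.
A \emph{Rees algebra} on $V$ is a locally finitely generated graded subalgebra
$\G=\bigoplus I_mW^m$ of $\calo_V[W]$ with $I_0=\calo_V$. If $\nu_x$ is the
order in $\calo_{V,x}$, we put
\[
\ord(\G)(x)=\min_{m\geq1}\frac{\nu_x(I_m)}{m},\qquad
\Sing(\G)=\{x\in V\mid \ord(\G)(x)\geq1\}.
\]
The minimum can be taken over a set of generators. Algebras, and inclusions
between them, are considered up to integral closure. The algebra generated by
$\G$ and $\G'$ is written $\G\odot\G'$.

A center is \emph{permissible} if it is smooth, lies in $\Sing(\G)$, and has
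normal crossings with the exceptional hypersurfaces created so far. The
\emph{transform} of $\G$ is generated by the $(g/e^m)W^m$, where $gW^m\in\G$ and
$e$ is a local equation of the new exceptional hypersurface. We take centers to
be irreducible, since disjoint centers can be blown up one at a time. A sequence
of transformations is a \emph{resolution} if the last singular locus is empty.

The initial algebra $\G$ in (\ref{seq}) satisfies the hypotheses of \cite{BV}.
It is \emph{differential}: operators of order $i<m$ map $I_m$ into $I_{m-i}$. It
is \emph{simple}: its order is $1$ along $\Sing(\G)$. Finally, $\Sing(\G)$ has
no component of codimension one. A smooth morphism $\beta:V\to B$ of relative
dimension one is \emph{transversal} if, at each $x\in\Sing(\G)$, there is
$fW^n\in\G$, $n\geq1$, such that $f$ has order exactly $n$ on the fiber of
$\beta$. Such morphisms exist \'etale locally because $\G$ is simple. As in
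\cite{BV}, statements that involve $\beta$ are understood after restriction to
an \'etale cover.
\end{para}

\begin{definition}\label{defW}
For a ring $S$, define operators $\Delta^{(i)}$ on $S[z]$ by
$g(z+T)=\sum\Delta^{(i)}(g)T^i$. A \emph{Weierstrass family} in $S[z]$ is a
finite set $\F$ of elements $gW^m$, with $m\geq1$ and
\[
g=b_0z^m+b_1z^{m-1}+\dots+b_m,\qquad b_j\in S,
\]
such that:
\begin{enumerate}
\item[(i)] some member, always denoted by $fW^n$, has $b_0=1$;
\item[(ii)] if $gW^m\in\F$ and $i<m$, then $\Delta^{(i)}(g)W^{m-i}$ is zero or
belongs to $\F$.
\end{enumerate}
The symbol $b_j$ will stand for the coefficient of index $j$ of any member of
$\F$. Both conditions are preserved if $z$ is replaced by $z-\alpha$ with
$\alpha\in S$.

We say that $\G$ is in \emph{Weierstrass form} if, Zariski locally on $B$, we
have $V=B\times\A^1$, and $\G$ is generated by a Weierstrass family in a
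coordinate $z$ of $\A^1$.
\end{definition}

\begin{para}\label{red}{\bf Reduction to Weierstrass form}
(cf.\ \cite[4.7]{Vil}).
Let $x\in\Sing(\G)$ be closed. Let $S\subset R$ be the strict henselizations of
the local rings at $\beta(x)$ and $x$, and let $z\in R$ be a parameter of the
fiber. The Weierstrass Preparation Theorem says that if $g\in R$ has finite
order $m$ on the fiber, then $g$ is a unit times a monic polynomial
$g^*\in S[z]$ of degree $m$, and $R/\id{g}=S[z]/\id{g^*}$.

Take $fW^n$ as in the definition of transversality. For each generator $gW^m$ of
$\G$, one of $g^n$ and $g^n+f^m$ has order exactly $mn$ on the fiber. So, up to
integral closure, $\G$ is generated over $R$ by monic polynomials whose degrees
equal their weights. Their iterated derivatives lie in $\G$, and adding them
gives a Weierstrass family.

These data descend to \'etale neighborhoods of $x$ and $\beta(x)$. There the map
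$(\beta,z):V\to B\times\A^1$ is \'etale, it is an isomorphism over $\{f=0\}$, and
$\G$ is the pull-back of an algebra in Weierstrass form. All centers and
singular points lie over $\{f=0\}$, so the two algebras have the same sequences
of transformations, with the same singular loci. \emph{From now on we assume
that $\G$ is in Weierstrass form.}
\end{para}

\begin{lemma}\label{basic}
Let $\G$ be in Weierstrass form.
\begin{enumerate}
\item If $x\in\Sing(\G)$ and $y=\beta(x)$, then $z(x)\in k(y)$ and $f$ restricts
to $(z-z(x))^n$ on $\beta^{-1}(y)$. Thus $x$ is the only singular point over $y$.
\item A permissible center $C$ of codimension at least two maps isomorphically
onto a closed subscheme $D\subset B$. The singular locus of the transform $\G_1$
lies in an open set which is an $\A^1$-bundle over the blow-up $B_1$ of $B$
along $D$, and there $\G_1$ is in Weierstrass form. Explicitly, if $z$ vanishes
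on $C$ and $e$ is a local equation of the exceptional hypersurface of $B_1$,
then $z/e$ is a coordinate and the new family consists of the
\begin{equation}\label{transf}
\frac{g}{e^m}\,W^m=\sum_{j=0}^m\frac{b_j}{e^j}\Big(\frac ze\Big)^{m-j}W^m .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A monic polynomial of degree $n$ over a field has order $\geq n$ at a point
only if it is the $n$-th power of a linear polynomial.

(2) Since $f\in I(C)^n$, the center is finite over $B$, and by (1) its non-empty
fibers are reduced rational points. By Nakayama's lemma $C\to B$ is a closed
immersion. So locally, after a translation of $z$, we have $I(C)=\id{P,z}$ with
$P=I(D)$, and $g\in I(C)^m$ means that $b_j\in P^j$ for all $j$. The open set
where $P$ generates the exceptional ideal is the bundle with coordinates $z/e$.
At a point outside it, $z$ generates that ideal and $P/z$ vanishes, so $f/z^n$
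is a unit and the point is not singular. Conditions (i) and (ii) pass to the
family (\ref{transf}).
\end{proof}

\begin{para}\label{tower}
Since $\Sing(\G)$ has no component of codimension one, it misses the generic
fiber of $\beta$, and the transformations do not change this fiber. So the lemma
applies at every step of (\ref{seq}). We replace each $V_i$ by the open set that
it provides, and obtain $\A^1$-bundles $\beta_i:V_i\to B_i$ with $\G_i$ in
Weierstrass form. The exceptional hypersurfaces of $V_i$ are the pull-backs of
those of $B_i$, and we use the same names for both. The image $D$ of a
permissible center $C$ has normal crossings with them, because $D\cong C$.
\end{para}

\section{Slopes of sections.}\label{secS}

\begin{para}\label{slope}
Let $S$ be a regular local ring, with order $\nu$ and initial forms $\In$, and
let $\F$ be a Weierstrass family in $S[z]$. The \emph{slope} of the section
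$z=\alpha$, for $\alpha\in S$, is the order of the restriction of $\F$ to it:
\[
\Sl(\alpha)=\min_{gW^m\in\F}\frac{\nu(g(\alpha))}{m}.
\]
The finite slopes have a common denominator. If $S=\calo_{B,y}$ we write
$\Sl_y$. As $b_j=\Delta^{(m-j)}(g)(0)$, condition (ii) gives
\begin{equation}\label{coef}
\Sl(0)=\min_{\F,\ j\geq1}\frac{\nu(b_j)}{j}.
\end{equation}
In particular, the point $z=0$ over $y$ is singular if and only if
$\Sl_y(0)\geq1$. The next lemma describes how the slope depends on the section.
\end{para}

\begin{lemma}\label{taylor}
Let $\alpha,\gamma\in S$ and $\ell=\nu(\alpha-\gamma)$.
\begin{enumerate}
\item[(a)] $\Sl(\alpha)\geq\min\{\ell,\Sl(\gamma)\}$.
\item[(b)] If $\ell<\Sl(\gamma)$, then $\In(f(\alpha))=\In(\alpha-\gamma)^n$ and
$\Sl(\alpha)=\ell$.
\item[(c)] $\ell\geq\min\{\Sl(\alpha),\Sl(\gamma)\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
In Taylor's formula
\[
g(\alpha)=b_0(\alpha-\gamma)^m+
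\sum_{j=1}^m\Delta^{(m-j)}(g)(\gamma)\,(\alpha-\gamma)^{m-j},
\]
the term of index $j$ has order at least $j\Sl(\gamma)+(m-j)\ell$, by (ii). This
proves (a). If $\ell<\Sl(\gamma)$ and $g=f$, the first term is
$(\alpha-\gamma)^n$ and the others have larger order. With (a), this proves (b),
and (b) implies (c).
\end{proof}

\section{Coordinates compatible with a monomial.}\label{secM}

\begin{para}\label{compat}
In this section $\G$ and $\beta:V\to B$ denote any stage of the sequence, with
exceptional hypersurfaces $H_i$. A \emph{monomial} is an expression
$\M=\prod I(H_i)^{h_i}$ with rational exponents $h_i\geq0$. We identify it with
the Rees algebra generated by $\prod I(H_i)^{sh_i}W^s$, for a common denominator
$s$. Thus $\ord(\M)(y)=\sum_{y\in H_i}h_i$.

Fix a closed point $y\in B$ and put $S=\calo_{B,y}$. For each $H_i$ through $y$
let $t_i\in S$ be an equation of $H_i$, and put
$\mu=\prod t_i^{\lceil h_i\rceil}$. We say that the coordinate $z$ is
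\emph{compatible with $\M$ at $y$} if
\begin{equation}\label{div}
\textstyle\prod t_i^{\lceil jh_i\rceil}\ \text{ divides }\ b_j
\end{equation}
for all coefficients of $\F$. By (\ref{coef}), this means that $z=0$ has slope
at least $h_i$ at the generic point of each $H_i$ through $y$. A compatible
coordinate has the following properties.
\begin{enumerate}
\item[(P1)] $\G\subset\id{z}W\odot\M$ over $S$, since
$gW^m=\sum(b_jW^j)(zW)^{m-j}$.
\item[(P2)] If $\alpha\in\mu S$, then $z-\alpha$ is also compatible, by Lemma
\ref{taylor}(a).
\item[(P3)] If $\ord(\M)(y)>0$, then $f$ restricts to $z^n$ on $\beta^{-1}(y)$,
so $z$ vanishes at any singular point over $y$.
\end{enumerate}

In the next two statements $z$ is compatible with $\M$ at $y$, and
$D\subsetneq B$ is a smooth irreducible subscheme through $y$ that has normal
crossings with the $H_i$. We write $\eta$ for its generic point and $P\subset S$
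for its ideal. As $D$ is smooth, $\nu_\eta$ restricts to the $P$-adic order on
$S$.
\end{para}

\begin{proposition}\label{adapt}
If $\gamma\in S_P$ and $\Sl_\eta(\gamma)\geq\rho$, with $\rho$ finite, then
there is $\alpha\in\mu S$ with $\Sl_\eta(\alpha)\geq\rho$.
\end{proposition}

\begin{proof}
By Lemma \ref{taylor}(a) it suffices to find $\alpha\in\mu S$ with
$\nu_\eta(\alpha-\gamma)\geq\rho$. We show that the integer
$\nu_\eta(\alpha-\gamma)$ can be increased as long as it is less than $\rho$. In
that case Lemma \ref{taylor}(b) gives
\[
\In_\eta(\alpha-\gamma)^n=\In_\eta(f(\alpha)).
\]
The right hand side lies in $\gr_P(S)$. This is a polynomial ring over the
regular local ring $S/P$, hence factorial, and the graded ring of $S_P$ is a
localization of it. By normal crossings, the $\In_\eta(t_i)$ are pairwise
non-associate primes of $\gr_P(S)$. By (P2), $\In_\eta(t_i)$ occurs in
$\In_\eta(f(\alpha))$ with exponent at least $nh_i$. Therefore
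$\In_\eta(\alpha-\gamma)$ lies in $\gr_P(S)$ and is divisible there by
$\In_\eta(\mu)$. So it equals $\In_\eta(\mu b)$ for some $b\in S$, and we replace
$\alpha$ by $\alpha-\mu b$.
\end{proof}

\begin{lemma}\label{blow}
Suppose that $\Sl_\eta(0)\geq\rho\geq1$. Over a neighborhood of $y$, the set
$\Sing(\G)\cap\beta^{-1}(D)$ is a permissible center with ideal $\id{P,z}$. After
blowing it up, $z/e$ is compatible, at every closed point over $y$, with the
monomial that has exponent $h_i$ on the strict transform of $H_i$ and exponent
$\rho-1$ on the new hypersurface.
\end{lemma}

\begin{proof}
We have $\nu_\eta(b_j)\geq j\rho\geq j$. So the zeros of $\id{P,z}$ are singular,
and by Lemma \ref{basic}(1) there are no other singular points over $D$. The new
coefficient $b_j/e^j$ has order $\nu_\eta(b_j)-j\geq j(\rho-1)$ along the new
hypersurface. Its order along the strict transform of $H_i$ is that of $b_j$
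along $H_i$.
\end{proof}

\section{Statement of the two Main Theorems.}\label{secMT}

\begin{para}
For $x\in\Sing(\G_r)$, closed or not, define
\[
\delta(\G_r)(x)=\sup_Z\ \ord(\G_r|_Z)(x'),
\]
where $(U,x')$ runs over the \'etale neighborhoods of $x$, and $Z$ over the
regular hypersurfaces of $\Spec(\calo_{U,x'})$. This number is unchanged by
\'etale base change, and no projection is used to define it. The first theorem
identifies it with the function of \cite{BV}, whose definition we now recall.
\end{para}

\begin{para}\label{ppres}
Let $k$ have characteristic $p>0$, and let $y=\beta_r(x)$. A
\emph{$p$-presentation} near $y$ consists of an equation $z$ of a section of
$\beta_r$, with $dz$ a basis of the relative differentials, and a polynomial
$f=z^n+a_1z^{n-1}+\dots+a_n$ over $B_r$ whose degree is a power of $p$. It is
required that $\G_r$ be generated by the $\Delta^{(i)}(f)W^{n-i}$, $0\leq i<n$,
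together with the elimination algebra $\R$. All that we use about $\R$ is that
it is a Rees algebra on $B_r$. The \emph{slope} of the presentation at $y$ is
\[
\min\Big\{\frac{\nu_y(a_1)}{1},\dots,\frac{\nu_y(a_n)}{n},\ \ord(\R)(y)\Big\},
\]
and $\beta_r\text{-}ord(\G_r)(y)$ is the largest such slope. If the presentation
is \emph{well-adapted} at $y$, then by definition either its slope is
$\ord(\R)(y)$, or $\In_y(a_n)$ is not an $n$-th power
\cite[2.14, 4.2, 4.11, 5.5]{BV}.

Two algebras are \emph{weakly equivalent} if they admit the same sequences of
permissible transformations, \'etale restrictions and products with affine
spaces, with the same singular loci at each stage \cite[A.3]{BV}.
\end{para}

\begin{theorem}[Main Theorem 1]\label{MT1}
Let $x\in\Sing(\G_r)$ and $y=\beta_r(x)$.
\begin{enumerate}
\item $\delta(\G_r)(x)=\max\{\Sl_y(\alpha)\mid\alpha\in\calo_{B_r,y}\}$, and this
is a rational number $\geq1$.
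\item $\beta_r\text{-}ord(\G_r)(y)=\delta(\G_r)(x)$, so this value is independent
of $\beta$. It is the slope of every $p$-presentation that is well-adapted at
$y$.
\item Two weakly equivalent algebras, each in the setting above, have the same
value of $\delta$ at $x$.
\end{enumerate}
\end{theorem}

\begin{para}
Thus $\delta$ is the function $v\text{-}ord^{(d-1)}$ of \cite{BV}. Let $\xi_i$ be
the generic point of the center of $V_{i-1}\leftarrow V_i$, and let $H_i$ denote
the exceptional hypersurface of this blow-up and its strict transforms. The
\emph{tight monomial} of (\ref{seq}) is
\[
\M_r=I(H_1)^{h_1}\cdots I(H_r)^{h_r},\qquad h_i=\delta(\G_{i-1})(\xi_i)-1 .
\]
\end{para}

\begin{theorem}[Main Theorem 2]\label{MT2}
At every closed point of $B_r$ there is a coordinate compatible with $\M_r$. In
particular, $\M_r$ has monomial contact with $\G_r$: at each closed point
$x\in\Sing(\G_r)$ there is a section $\{z=0\}$ of $\beta_r$, with $z$ of order
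one at $x$, such that
\[
\G_r\subset\id{z}W\odot\M_r .
\]
\end{theorem}

\part{Resolution in the strong monomial case.}

\section{Lifting a combinatorial resolution.}

\begin{para}
The algebra $\G_r$ is in the \emph{strong monomial case at} a closed point
$x\in\Sing(\G_r)$ if
\[
\delta(\G_r)(x)=\ord(\M_r)(x).
\]
It is in the \emph{strong monomial case} if this holds at all such points.

A \emph{combinatorial center} for a monomial $\M$ on $B$ is a component $D$ of
an intersection $\bigcap_{i\in J}H_i$ with $\rho=\sum_{i\in J}h_i\geq1$. When $D$
is blown up, the transform of $\M$ keeps the old exponents and has exponent
$\rho-1$ on the new hypersurface. A \emph{combinatorial resolution} of $\M_r$ is
a sequence $B_r\leftarrow\dots\leftarrow B_N$ of such blow-ups whose last
transform $\M_N$ has order less than $1$ everywhere. For $i>r$, the symbol
$\M_i$ denotes the transform of $\M_r$; we do not need to know that it is tight.
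\end{para}

\begin{theorem}\label{thmC}
\begin{enumerate}
\item Every combinatorial resolution of $\M_r$, with centers $D_i$, lifts to a
sequence of permissible transformations
\[
(V_r,\G_r)\longleftarrow\cdots\longleftarrow(V_N,\G_N)
\]
with centers $C_i=\Sing(\G_i)\cap\beta_i^{-1}(D_i)\cong D_i$.
\item If $\G_r$ is in the strong monomial case at the closed point $x$, then no
point of $\Sing(\G_N)$ lies over $x$.
\end{enumerate}
In particular, in the strong monomial case $\Sing(\G_N)=\emptyset$.
\end{theorem}

\begin{proof}
(1) By Theorem \ref{MT2} there is a coordinate compatible with $\M_r$ at each
closed point of $B_r$. At a point of $D_r$, condition (\ref{div}) gives
$\Sl_\eta(0)\geq\rho$, where $\eta$ is the generic point of $D_r$. By Lemma
\ref{blow}, $C_r$ is permissible and $z/e$ is compatible with $\M_{r+1}$. So
compatible coordinates exist at each closed point of $B_{r+1}$, and the argument
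repeats.

\smallskip
(2) Suppose that a closed point $x'\in\Sing(\G_N)$ lies over $x$. A finite
extension of $k$ is \'etale, so we may assume that $x'$ is rational. Put
$y=\beta_r(x)$, $y'=\beta_N(x')$ and $S=\calo_{B_r,y}$. Choose regular
parameters $t_1,\dots,t_{d-1}$ of $S$ that include equations of the exceptional
hypersurfaces through $y$. Write $\M_r=t^h$ at $y$, with
$h\in\mathbb Q_{\geq0}^{d-1}$, and let $s$ be the \emph{least} positive integer
such that $sh$ is integral. Let $z$ be compatible with $\M_r$ at $y$. By the
hypothesis and Theorem \ref{MT1}(1), we have $|h|=\sum h_i\geq1$ and
\begin{equation}\label{bound}
\Sl_y(\alpha)\leq|h|\quad\text{for all }\alpha\in S .
\end{equation}
Also $z(x)=0$, by (P3). We shall contradict (\ref{bound}).

\smallskip
\emph{Step 1: a monomial chart at $x'$.} Start with the functions
$t_1,\dots,t_{d-1},z$ and follow the images of $x'$. By the proof of (1), a
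center through the current point is defined by the last function and some of
the others. By Lemma \ref{basic}(2), one of those others generates the
exceptional ideal at the next point, and we divide the remaining equations of
the center by it.

We end with functions $u_1,\dots,u_d$ at $x'$, not necessarily vanishing there,
whose differentials form a basis. The functions $t_1,\dots,t_{d-1},z$ are
monomials in the $u_i$, with non-negative exponents that form a unimodular
matrix. If $e$ is the product of the functions by which we divided, then
$u_d=z/e$ is compatible with $\M_N$ at $y'$, the family of $\G_N$ is
(\ref{transf}), and $\M_N=t^h/e$ at $y'$.

\smallskip
\emph{Step 2: $z/e$ and $w=t^{sh}/z^s$ are units at $x'$.} Since
$\Sl_y(0)\leq|h|$, some $b_j$ with $j\geq1$ has order at most $j|h|$. By
(\ref{div}), it is a unit times $t^{jh}$. Hence
\[
\nu_{y'}(b_j/e^j)=j\ord(\M_N)(y')<j,
\]
and the point $z/e=0$ over $y'$ is not singular. So $z/e$ is a unit at $x'$. By
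(P3) this forces $\ord(\M_N)(y')=0$. Thus $t^{sh}/e^s$ is a unit, and so is $w$.
Put $\lambda=w(x')\in k^*$.

\smallskip
\emph{Step 3: a contracted curve.} By the choice of $s$, the vector $(sh,-s)$ is
primitive. So the exponents of $w$, as a Laurent monomial in the $u_i$, have no
common factor, and the exponent of some $u_a$ is non-zero in $k$. As $w$ is a
unit, $u_a(x')\neq0$. Let $\Gamma$ be the germ at $x'$ of the smooth curve
\[
u_i=u_i(x')\qquad(i\neq a).
\]
Then $w-\lambda$ has order one on $\Gamma$. Each $t_i$ vanishes at $x'$, so it is
divisible by one of the $u$'s that vanish at $x'$, and therefore it vanishes on
$\Gamma$. Thus every element of $S$ is constant on $\Gamma$.

\smallskip
\emph{Step 4: counting roots.} Let $gW^m$ belong to the family of $\G_r$. The
function $g/z^m=\sum b_j/z^j$ is a unit times $g/e^m$, so it has order at least
$m$ at $x'$. Each term $b_j/z^j$ is regular at $x'$. If $s$ does not divide $j$,
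then $jh$ is not integral, and $b_j^s/t^{sjh}$ is a non-unit of $S$ by
(\ref{div}); so $(b_j/z^j)^s=w^j\,b_j^s/t^{sjh}$ vanishes on $\Gamma$. If $s$
divides $j$, let $c_j\in k$ be the value of $b_j/t^{jh}\in S$ at $y$. We obtain
\[
\frac{g}{z^m}\Big|_\Gamma=\phi_g(w),\qquad
\phi_g(T)=\sum_{s\mid j}c_jT^{j/s}\in k[T].
\]
Therefore $(T-\lambda)^m$ divides $\phi_g$.

Now $\phi_f$ has constant term $1$ and degree at most $n/s$, and it is divisible
by $(T-\lambda)^n$. Hence $s=1$, and $\alpha=t^h/\lambda$ belongs to $S$. For
every $g$, the element
\[
\frac{g(\alpha)}{\alpha^m}=\sum_j\frac{b_j}{t^{jh}}\,\lambda^j\in S
\]
has value $\phi_g(\lambda)=0$ at $y$. So $\Sl_y(\alpha)>\nu_y(\alpha)=|h|$, which
contradicts (\ref{bound}).

\smallskip
The last assertion follows because $\Sing(\G_N)$ maps into $\Sing(\G_r)$.
\end{proof}

\begin{remark}
The set $\Sing(\G_i)\cap\bigcap_{j\in J}H_j$ is defined without $\beta$. So the
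lifted centers patch when the index sets $J$ are chosen simultaneously on the
members of a finite \'etale cover. In the strong monomial case this gives a
resolution of the original algebra on the original scheme.
\end{remark}

\begin{remark}
The equality $\delta=\ord(\M)$ is used only at stage $r$, and it can fail at
later stages of a combinatorial resolution. In characteristic $2$, let $\G$ be
generated by $(z^2+t_1^5t_2^5)W^2$ and $t_1^4t_2^4W$. Blowing up the two singular
lines gives $(z^2+t_1^3t_2^3)W^2$ and $t_1^3t_2^3W$, with $h=(3/2,3/2)$. By Lemma
\ref{taylor}, this is in the strong monomial case. Blowing up the origin now
gives $(z^2+u_1^4u_2^3)W^2$ and $u_1^5u_2^3W$. At $(u_1,u_2)=(0,1)$ the monomial
has order $2$, while the section $z=u_1^2$ has slope $5/2$. The stability proof
in \cite[8.12]{BV} first arranges that all exponents are less than $1$. No such
preparation is needed above.
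\end{remark}

\appendix
\part{Proofs of the Main Theorems.}

\section{The inductive function: proof of Theorem \ref{MT1}.}

\begin{para}
We begin with a local statement. It applies both to the families of Section
\ref{secW} and to those given by $p$-presentations.
\end{para}

\begin{proposition}\label{sup}
Let $x\in\Sing(\G_r)$, $y=\beta_r(x)$ and $S=\calo_{B_r,y}$. Let
$z\in\calo_{V_r,x}$ satisfy $\widehat\calo_{V_r,x}=\widehat S[[z]]$, and suppose
that $\G_r$ is generated at $x$ by a Weierstrass family in $S[z]$. Then
$\delta(\G_r)(x)=\sup_{\alpha\in S}\Sl(\alpha)$.
\end{proposition}

\begin{proof}
We have $\Sl(0)\geq1$, so units have slope $0$ by Lemma \ref{taylor}(b). If
$\alpha$ is not a unit, $\Sl(\alpha)$ is the order at $x$ of the restriction of
$\G_r$ to $\{z=\alpha\}$. This gives one inequality.

For the other, take $(U,x')$ and $Z$ as in the definition of $\delta$. We may
assume that $k'=k(x')$ is Galois over $k(y)$. Write
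$\widehat S=k(y)[[t_1,\dots,t_c]]$, so that $\widehat\calo_{U,x'}=k'[[t,z]]$. The
initial form of $f$ at $x'$ has degree $n$ and contains $z^n$. If the linear part
of the equation of $Z$ does not involve $z$, it does not divide this form. Then
$f|_Z$ has order $n$, and $\ord(\G_r|_Z)(x')\leq1\leq\Sl(0)$.

Otherwise $Z$ is given formally by $z=\gamma$ with $\gamma\in k'[[t]]$, and
$\ord(\G_r|_Z)(x')=\Sl(\gamma)$. Let $\rho\leq\Sl(\gamma)$ be finite. The Galois
conjugates of $\gamma$ have the same slope, so by Lemma \ref{taylor}(c) they
agree with $\gamma$ in degrees less than $\rho$. In those degrees the
coefficients of $\gamma$ therefore lie in $k(y)$, and there is $\alpha\in S$ with
$\nu(\alpha-\gamma)\geq\rho$. By Lemma \ref{taylor}(a), $\Sl(\alpha)\geq\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MT1}]
Put $S=\calo_{B_r,y}$. Since $k(x)=k(y)$, a translation of $z$ gives
$\widehat\calo_{V_r,x}=\widehat S[[z]]$. It does not change the set of slopes.

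\smallskip
(1) The slopes have a common denominator, so by Proposition \ref{sup} it is
enough to show that they are bounded. If $\Sl(\alpha_i)\to\infty$, then by Lemma
\ref{taylor} the $\alpha_i$ converge to some $\gamma\in\widehat S$ of infinite
slope. This means that $g=b_0(z-\gamma)^m$ for every member of the family. In
particular $f=(z-\gamma)^n$, so $\gamma$ is purely inseparable over the fraction
field $K$ of $S$. The fraction field of $\widehat S$ is separable over $K$,
because $S$ is excellent, so $\gamma\in K$. Then $z=\gamma$ is a singular point
of the generic fiber, contrary to \ref{tower}.

\smallskip
(2) Given a $p$-presentation $(z,f)$, the iterated derivatives of $fW^n$ and a
set of generators of $\R$ form a Weierstrass family that generates $\G_r$. For
this family, $\Sl(\alpha)$ is the slope of the $p$-presentation $(z-\alpha,f)$.
By Proposition \ref{sup} and (1), the largest of these slopes is
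$\delta(\G_r)(x)$. This holds for every $p$-presentation, which proves the
equality.

Suppose that $\Sl(0)<\delta(\G_r)(x)$, and choose $\gamma\in S$ with
$\Sl(0)<\Sl(\gamma)$. Then $\Sl(0)<\ord(\R)(y)$. Moreover $\nu(\gamma)<\Sl(\gamma)$
by Lemma \ref{taylor}(a), so $\In(a_n)=\In(-\gamma)^n$ by Lemma \ref{taylor}(b).
Hence $(z,f)$ is not well-adapted.

\smallskip
(3) Let $\G'$ be weakly equivalent to $\G_r$. By symmetry it suffices to show
that $\delta(\G')(x)\geq\delta(\G_r)(x)$. On an \'etale neighborhood of $x$,
choose $z$ with $\Sl_y(0)=\delta(\G_r)(x)=a/q$, where $a\geq q\geq1$ are
integers. Choose regular parameters $t_1,\dots,t_c$ of $S$ that include
equations of the exceptional hypersurfaces through $y$. After shrinking,
$\id{t_1,\dots,t_c,z}$ defines the closure of $x$, this closure is smooth, and
$b_j\in\id{t_1,\dots,t_c}^{\lceil ja/q\rceil}$.

Multiply by an affine line with coordinate $T$. Blow up $q$ times the ideal of
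$T$ and of the current transforms of $t_1,\dots,t_c,z$. Then blow up $a-q$ times
the ideal of $T$ and of the current transform of $z$. We always take the
$T$-chart, so the composite is
\[
t_i=T^qt_i',\qquad z=T^az'.
\]
The first $q$ centers are permissible for $\G_r$ because $x$ is singular. After
them $T^{ja}$ divides the pull-back of $b_j$, so the others are permissible too.
Hence all are permissible for $\G'$, and $T^{am}$ divides the pull-back of $g'$
whenever $g'W^m\in\G'$. Setting $z'=0$ gives $q\,\nu_x(g'|_{z=0})\geq am$. Thus
$\delta(\G')(x)\geq a/q$.
\end{proof}

\section{Monomial contact: proof of Theorem \ref{MT2}.}

\begin{proof}[Proof of Theorem \ref{MT2}]
For $r=0$ every coordinate is compatible. Assume the first assertion for $r$,
and blow up a permissible center with generic point $\xi$. Let $D\subset B_r$ be
its image, with generic point $\eta$. Nothing changes away from $D$, so let
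$y\in D$ be closed, and let $z$ be compatible with $\M_r$ at $y$.

Put $\rho=\delta(\G_r)(\xi)\geq1$. By Theorem \ref{MT1}(1) there is
$\gamma\in\calo_{B_r,\eta}$ with $\Sl_\eta(\gamma)=\rho$. By Proposition
\ref{adapt} and (P2), we can translate $z$ so that it remains compatible and
$\Sl_\eta(0)\geq\rho$. By Lemma \ref{blow}, $z/e$ is compatible with $\M_{r+1}$
at every closed point over $y$. This completes the induction.

Finally, let $x\in\Sing(\G_r)$ be closed, and let $z$ be compatible at
$y=\beta_r(x)$. If $\ord(\M_r)(y)>0$, then $z(x)=0$ by (P3). Otherwise every
translate of $z$ is compatible, and by Lemma \ref{basic}(1) one of them vanishes
at $x$. The inclusion is then (P1).
\end{proof}

\end{document}
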